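\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{df}{Definition}[section]

\begin{document}

\begin{center}
{\large\bf TORI IN STABILIZERS AND SEMI-CONTINUITY OF RANK\\[4pt]
FOR HOMOGENEOUS PROJECTIVE VARIETIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The rank of a vector in an irreducible module of a semisimple group is the least number of highest weight vectors, for varying Borel subgroups, which add up to it. Petukhov and Tsanov determined the modules on which rank is lower semi-continuous. We give a short proof of their theorem. It rests on the remark that a point of rank two is fixed by a torus of corank one. This yields a system of linear inequalities for the highest weight, of the same form for all groups, whose solutions are exactly the modules in their list. For the converse, one lemma on $2\times2$ matrices treats the three hyperplane sections in the list together.
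\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{Sintro}

Fix an algebraically closed field $\FF$ of characteristic $0$, a connected semisimple group $G$ over $\FF$, and an irreducible $G$-module $V$ with $2\le\dim V<\infty$. Write $\XX=\XX(G,V)$ for the unique closed $G$-orbit in $\PP(V)$, and $X\subset V$ for its affine cone, origin included. The {\it rank} $\rk v$ of a non-zero vector $v$, or of the point $[v]$, is the least $r$ such that $v$ is a sum of $r$ elements of $X$. The closure of the set of points of rank at most $r$ is the {\it secant variety} $\sigma_r(\XX)$, and the least $r$ with $[v]\in\sigma_r(\XX)$ is the {\it border rank} of $v$. We keep the terminology of Petukhov and Tsanov \cite{PT}.

\begin{df}
A vector is {\it exceptional} if its rank exceeds its border rank. The variety $\XX$ and the module $V$ are {\it r-discontinuous} if such a vector exists, and {\it rs-continuous} if none does.
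\end{df}

Thus rs-continuity says that all the sets $\{\rk\le r\}\subset\PP(V)$ are closed. This holds for matrices, where these sets are cut out by minors. It fails for $SL_2\times SL_2\times SL_2$ acting on $\FF^2\otimes\FF^2\otimes\FF^2$: for a basis $a,b$ of $\FF^2$, the tangent vector
$$
b\otimes a\otimes a+a\otimes b\otimes a+a\otimes a\otimes b
$$
has border rank $2$ and rank $3$. One way to see that its rank is not $2$ is to compare stabilizers. Every point of rank $2$ is fixed by a two-dimensional torus, while the maximal tori of the stabilizer of this point are one-dimensional. We shall use this kind of comparison to prove the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{PT}}]\label{Tmain}
The variety $\XX(G,V)$ is rs-continuous exactly for the following pairs $(G,V)$.
\begin{equation}\label{Elist}
\begin{array}{|c|c|}\hline
G&V\\\hline
SL_n&\FF^n,\ \Lambda^2\FF^n,\ S^2\FF^n,\ \text{their duals},\ \mathfrak{sl}_n\\
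Spin_n&\FF^n;\ \text{the (half-)spin modules for }n\le10\\
Sp_{2n}&\FF^{2n},\ \Lambda^2_0\FF^{2n},\ S^2\FF^{2n}\\\hline
E_6&\FF^{27},\ (\FF^{27})^*\\
F_4&\FF^{26}\\
G_2&\FF^7\\\hline
SL_m\times SL_n&\FF^m\otimes\FF^n\\
SL_m\times Sp_{2n}&\FF^m\otimes\FF^{2n}\\
Sp_{2m}\times Sp_{2n}&\FF^{2m}\otimes\FF^{2n}\\\hline
\end{array}
\end{equation}
For every other pair, $V$ contains an exceptional vector of border rank $2$.
\end{theorem}

Here $\Lambda^2_0\FF^{2n}$ is the kernel of the symplectic form on $\Lambda^2\FF^{2n}$. As usual, two pairs are identified if the images of the groups in $GL(V)$ correspond under a linear isomorphism. The proof also gives a criterion in terms of roots.

\begin{df}\label{Dadm}
A set $A$ of roots is {\it admissible} if, for all $\alpha,\beta,\gamma\in A$, not necessarily distinct, the rational span of $\alpha-\beta$ and $\alpha-\gamma$ contains no root. For a weight $\lambda$ we put
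$$
d_A(\lambda)=\sum_{\alpha\in A}\pair\lambda\alpha .
$$
\end{df}

\begin{coro}\label{Ccrit}
The irreducible module with highest weight $\lambda\ne0$ is rs-continuous if and only if $d_A(\lambda)\le2$ for every admissible set $A$.
\end{coro}

Several parts of Theorem~\ref{Tmain} predate \cite{PT}. Buczy\'nski and Landsberg \cite{BL}, building on \cite{LM}, showed that subcominuscule varieties are rs-continuous. The adjoint modules were studied by Kaji and Yasukura \cite{KY} and by Baur and Draisma \cite{BD}. More recently, Galgano \cite{Ga} described the orbits in $\sigma_2(\XX)$ uniformly for minimally embedded cominuscule varieties, using \cite{RRS}. The only proof of the whole theorem known to us is the original one. It separates non-fundamental from fundamental weights, reduces to Levi subgroups, and then goes through the classical series and the 27 fundamental modules of the exceptional groups. Along the way it calls on Zak's theorem on linear normality, on known results about $\Lambda^3\FF^6$, the spinors of $Spin_{12}$ and adjoint varieties, and on the nilpotent orbits of $E_8$. The proof below needs none of these reductions or results. Its inputs are the basic structure theory of reductive groups, the tables of root systems and a few standard branching rules.

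We do borrow several ideas. From \cite[\S4.1]{PT} we take the plan of looking for exceptional vectors in tangent spaces, and the normal form of a point of rank two (see also \cite[Ch.~III]{Zak}). Sums over orthogonal roots serve as orbit representatives in \cite{RRS}, and occur in \cite[\S7.3]{PT} for $E_7$. Studying an orbit through a maximal torus of its stabilizer is familiar from Bala--Carter theory \cite{BC}, and admissibility is a stronger form of the root-distinctness of \cite{Wi,Ts}. That the three non-subcominuscule varieties in the list are hyperplane sections, which inherit their rank function, is pointed out in \cite{PT}, and a quadric contained in the $E_6$-variety is used in \cite[\S7.1]{PT}. The linear algebra in our Lemma~\ref{Lhyp} is a classical trick, which is applied to $\mathfrak{sl}_n$ in \cite[\S2]{BD}.

Section~\ref{Sprel} collects the standard facts that we use, and Section~\ref{Splan} reduces the theorem to three propositions. We construct exceptional vectors in Section~\ref{Sexc}, solve the resulting inequalities in Section~\ref{Sineq}, and show in Section~\ref{Scont} that the solutions are rs-continuous.

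\section{Preliminaries}\label{Sprel}

We may assume that $G$ is simply connected and that each of its simple factors acts non-trivially. Fix a maximal torus $T$, with root system $\Delta$, and a system of positive roots. Let $\lambda$ be the highest weight of $V$ and $v^\lambda$ a highest weight vector. Lengths refer to a scalar product invariant under the Weyl group. Simple roots $\alpha_k$ and fundamental weights $\pi_k$ are numbered as in \cite{OV,PT}. The following facts can be found in \cite{H1,H2}.

\begin{itemize}
\item[(F1)] Two Borel subgroups share a maximal torus. Hence any two points of $\XX$ are fixed by a common maximal torus of $G$.
\item[(F2)] The maximal tori of a linear algebraic group are conjugate. The centralizer $Z_G(S)$ of a subtorus $S\subset T$ is connected and reductive, and its roots are the roots of $G$ which are trivial on $S$.
\item[(F3)] The weights of $V$ have length at most $|\lambda|$. Equality holds just for the Weyl conjugates of $\lambda$, called the {\it extreme} weights. Their weight spaces are lines, and these lines are the $T$-fixed points of $\XX$.
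\item[(F4)] There are root vectors $e_\alpha$ with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$ and such that, whenever $\alpha+\beta\in\Delta$, one has $[e_\alpha,e_\beta]=N_{\alpha,\beta}e_{\alpha+\beta}$ with $N_{\alpha,\beta}=N_{-\beta,-\alpha}\in\{\pm1,\pm2,\pm3\}$ (a Chevalley basis).
\end{itemize}

Since $|\mu-\alpha|^2=|\mu|^2-(\pair\mu\alpha-1)|\alpha|^2$, fact (F3) has the following consequence.

\begin{itemize}
\item[(F5)] Let $\mu$ be an extreme weight and $\alpha$ a root. Then $\mu-\alpha$ is extreme if and only if $\pair\mu\alpha=1$. If $(\mu,\alpha)\ge0$, then $\mu+\alpha$ is not a weight of $V$.
\end{itemize}

In particular, if $\pair\lambda\alpha>0$, then $e_\alpha e_{-\alpha}v^\lambda=\pair\lambda\alpha v^\lambda$, and so $e_{-\alpha}v^\lambda\ne0$.

\section{Plan of the proof}\label{Splan}

Consider the following four conditions.
\begin{itemize}
\item[(a)] $V$ is rs-continuous.
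\item[(b)] $V$ has no exceptional vector of border rank $2$.
\item[(c)] $d_A(\lambda)\le2$ for every admissible set $A$.
\item[(d)] $(G,V)$ occurs in table (\ref{Elist}).
\end{itemize}
By definition (a) implies (b). The implications (b)$\Rightarrow$(c), (c)$\Rightarrow$(d) and (d)$\Rightarrow$(a) are Propositions~\ref{Pexc}, \ref{Plist} and~\ref{Pcont}, respectively. So the four conditions are equivalent, which gives both assertions of Theorem~\ref{Tmain} as well as Corollary~\ref{Ccrit}.

\section{Exceptional tangent vectors}\label{Sexc}

This section is devoted to the following statement, whose proof does not depend on the type of $G$.

\begin{prop}\label{Pexc}
If $d_A(\lambda)\ge3$ for some admissible set $A$, then $V$ contains an exceptional vector of border rank $2$.
\end{prop}

We first prove a lemma on the stabilizer $G_{[v]}$ of a point of rank two. We then apply it to sums of several weight vectors (Lemma~\ref{Lseveral}) and to single weight vectors (Lemma~\ref{Lsingle}).

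\subsection{Stabilizers of points of rank two}

\begin{lemma}\label{Ltorus}
Let $\rk v=2$ and let $S$ be a maximal torus of $G_{[v]}$. Then $v=y+z$, where $y,z\in X$ are weight vectors for a maximal torus $T'$ of $G$, and their weights are distinct but agree on a subtorus $S'\subset S\cap T'$ of codimension one in $T'$.
\end{lemma}

\begin{proof}
Write $v=y+z$ with $y,z\in X$, and take a maximal torus $T'$ fixing $[y]$ and $[z]$. These points are distinct, so their weights are distinct by (F3). The weights agree on a subtorus $S'\subset T'$ of codimension one, and $S'$ fixes $[v]$. By (F2), some element of $G_{[v]}$ conjugates $S'$ into $S$. Apply it to $y,z,T',S'$ and rescale $y,z$.
\end{proof}

\begin{lemma}\label{Lseveral}
Let $v$ be a sum of $k\ge2$ non-zero $T$-weight vectors with distinct weights $\nu_1,\dots,\nu_k$. Assume that the rational span of the differences $\nu_i-\nu_j$ contains no root. If $\rk v\le2$, then $k=2$ and $\nu_1,\nu_2$ are extreme.
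\end{lemma}

\begin{proof}
Let $S$ be the identity component of $T\cap G_{[v]}=\bigcap_{i,j}\ker(\nu_i-\nu_j)$. We have $S\ne T$, as $k\ge2$. No root is trivial on $S$, so $Z_G(S)=T$. Every torus containing $S$ therefore lies in $T$, and hence $S$ is a maximal torus of $G_{[v]}$. In particular no maximal torus of $G$ fixes $[v]$, so $\rk v\ne1$.

Now apply Lemma~\ref{Ltorus}. Comparing dimensions gives $S'=S$. Hence $T'\subset Z_G(S)=T$, and $y,z$ are extreme weight vectors for $T$ itself.
\end{proof}

\begin{lemma}\label{Lsingle}
Let $\alpha$ be a root with $d=\pair\lambda\alpha\ge3$. Then $v=e_{-\alpha}v^\lambda$ has rank at least $3$.
\end{lemma}

\begin{proof}
The weight $\lambda-\alpha$ is not extreme, so $\rk v\ne1$. Suppose that $\rk v=2$, and apply Lemma~\ref{Ltorus} with $S=T$. We have $T'\ne T$, because $v$ is not a weight vector for $T'$. The group $L=Z_G(S')$ contains both tori, so it has semisimple rank one. Let $\pm\gamma$ be its roots with respect to $T$.

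The $T'$-weights of $y$ and $z$ have the same length and differ by a non-zero multiple of a root of $(L,T')$. So the reflection in that root interchanges them. By (F5) and (F3), $y$ and $z$ are then the highest and lowest vectors of a simple $L$-submodule of $V$. View this submodule as the space of binary forms of some degree $k$. All $k$-th powers lie in $X$, so $k\ge2$. We have $v=a^k+b^k$ for independent linear forms $a,b$, so $v$ has $k$ distinct linear factors. Being a $T$-weight vector, $v$ is also a monomial in some other basis, so it has at most two. Thus $k=2$, and $v$ is the middle monomial. For either sign of $\gamma$ we get
\begin{equation}\label{Econic}
(\lambda-\alpha,\gamma)=0,\qquad e_\gamma v\in X\setminus\{0\},\qquad e_{-\gamma}e_\gamma v=2v.
\end{equation}

Choose the sign so that $(\lambda,\gamma)\ge0$. Then $\lambda+\gamma$ is not a weight, whence $e_\gamma v^\lambda=0$ and $e_\alpha e_\gamma v=0$. Since $d\ne2$, the first relation in (\ref{Econic}) gives $\gamma\ne\alpha$. As $e_\gamma v=[e_\gamma,e_{-\alpha}]v^\lambda$ is non-zero, $\delta=\alpha-\gamma$ is a root and $e_\gamma v=Ne_{-\delta}v^\lambda$, where $N=N_{\gamma,-\alpha}=N_{\alpha,-\gamma}$. This vector lies in $X$, so $\pair\lambda\delta=1$ by (F3) and (F5). Applying $e_\alpha$ to the last relation in (\ref{Econic}), we find
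$$
2d\,v^\lambda=e_\alpha e_{-\gamma}e_\gamma v=[e_\alpha,e_{-\gamma}]\,e_\gamma v=N^2e_\delta e_{-\delta}v^\lambda=N^2v^\lambda .
$$
But $N^2\in\{1,4,9\}$, whereas $2d$ is even and at least $6$.
\end{proof}

\subsection{Construction of an exceptional vector}

\begin{proof}[Proof of Proposition~\ref{Pexc}]
Replace $A$ by a minimal subset with $d_A(\lambda)\ge3$. Then the integers $\pair\lambda\alpha$, $\alpha\in A$, are all positive, and $A$ has at most three elements. Put
$$
\xi=\sum_{\alpha\in A}e_{-\alpha},\qquad v=\xi v^\lambda .
$$
The roots in $A$ are positive, so $\xi$ is nilpotent. The expression $t^{-1}(\exp(t\xi)v^\lambda-v^\lambda)$ is thus a polynomial in $t$. Its value lies in $X+X$ for $t\ne0$ and equals $v$ for $t=0$. Hence $[v]\in\sigma_2(\XX)$.

If $A$ has one element, then $\rk v\ge3$ by Lemma~\ref{Lsingle}. Otherwise, by admissibility, Lemma~\ref{Lseveral} applies to $v$, whose weights are $\lambda-\alpha$, $\alpha\in A$. If we had $\rk v\le2$, there would be just two of these weights, both extreme, and (F5) would give $d_A(\lambda)=2$. So $\rk v\ge3$ in all cases. Finally, the border rank of $v$ is not $1$, since $\XX$ is closed.
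\end{proof}

\section{The list of highest weights}\label{Sineq}

We now solve the inequalities obtained above.

\begin{prop}\label{Plist}
If $d_A(\lambda)\le2$ for every admissible set $A$, then $(G,V)$ occurs in table (\ref{Elist}).
\end{prop}

The next lemma supplies most of the admissible sets that we need.

\begin{lemma}\label{Ladm}
a) In types $A$, $D$, $E$, every set of pairwise orthogonal roots is admissible.

b) A union of admissible sets taken from different simple factors of $G$ is admissible.
\end{lemma}

\begin{proof}
Suppose that a root $\delta$ equals $\sum a_i\beta_i$, where $\sum a_i=0$ and the $\beta_i$ are at most three distinct elements of the set in question.

a) We have $\delta\ne\pm\beta_i$, so $|2a_i|=|\langle\delta,\beta_i^\vee\rangle|\le1$. All roots have the same length, so $1=\sum a_i^2\le3/4$, which is absurd.

b) The $\beta_i$ cannot all come from one factor. So each factor contributes at most two of them, and these are linearly independent, since an admissible set contains no opposite roots. Hence $a_i=0$ unless $\beta_i$ belongs to the same factor as $\delta$. This contradicts admissibility within that factor.
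\end{proof}

\begin{proof}[Proof of Proposition~\ref{Plist}]
For each simple factor of $G$, choose the set of roots shown below. We use the usual coordinates $\eps_i$, and $\theta=\sum m_k\alpha_k$ is the highest root.
{\small
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}\hline
\text{Type}&A&d_A(\pi_1),\,d_A(\pi_2),\dots\\\hline
A_{n-1},\ n\ge2&\eps_i-\eps_{n+1-i}\ \ (1\le i\le n/2)&d_A(\pi_k)=\min(k,n-k)\\\hline
C_2&\eps_1+\eps_2&1,2\\
C_n,\ n\ge3&\eps_1+\eps_2,\ 2\eps_3&1,2,3,\dots,3\\\hline
B_3,\ B_4&\eps_1,\ \eps_2+\eps_3&2,*,\dots,*,2\\
B_n,\ n\ge5&\eps_1,\ \eps_2+\eps_3,\ \eps_4+\eps_5&2,*,\dots,*,3\\\hline
D_4,\ D_5&\eps_1\pm\eps_n,\ \eps_2+\eps_3&2,*,\dots,*,2,2\\
D_n,\ n\ge6&\eps_1\pm\eps_n,\ \eps_2+\eps_3,\ \eps_4+\eps_5&2,*,\dots,*,3,3\\\hline
E_6,\ E_7,\ E_8&\text{four orthogonal roots with sum }2\theta&d_A(\pi_k)=2m_k\\\hline
F_4&\eps_1,\ \eps_2+\eps_3&2,4,6,3\\\hline
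G_2&\text{the highest short root}&2,3\\\hline
\end{array}
$$}
In type $D$ the index $n$ is the rank, and a star denotes a number which is at least $3$. The four roots in type $E$ exist because all roots are conjugate and, in a subsystem of type $D_4$, the roots $\eps_1\pm\eps_3$, $\eps_2\pm\eps_4$ add up to $2(\eps_1+\eps_2)$. For $F_4$ the fundamental weights are $\eps_1$, $\frac12(3\eps_1+\eps_2+\eps_3+\eps_4)$, $2\eps_1+\eps_2+\eps_3$, $\eps_1+\eps_2$.

These sets are admissible. For one-element sets this is trivial, and in types $A,D,E$ it is Lemma~\ref{Ladm}a). In types $B,C,F$, a non-zero combination of the chosen roots with coefficient sum zero has at least three non-zero coordinates, and exactly three for $F_4$. No root has this form.

By Lemma~\ref{Ladm}b), the union $A$ of the chosen sets is admissible, so $d_A(\lambda)\le2$. The linear function $d_A$ is at least $1$ on every fundamental weight. It equals $1$ only for the modules $\FF^n,(\FF^n)^*$ of $SL_n$ and $\FF^{2n}$ of $Sp_{2n}$. If $\lambda$ is not fundamental, it is therefore a sum of two such weights. This gives $S^2\FF^n$, its dual, $\mathfrak{sl}_n$, $S^2\FF^{2n}$, and the three tensor products in (\ref{Elist}). If $\lambda$ is fundamental, the last column gives the fundamental modules in (\ref{Elist}) and one more, the $56$-dimensional module of $E_7$. Indeed, in type $E$ we have $m_k=1$ only for $k=1,5$ in $E_6$ and for $k=1$ in $E_7$.

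It remains to exclude the weight $\pi_1$ of $E_7$. The roots orthogonal to $\theta$ form a system of type $D_6$. In its usual coordinates $\alpha_1=\eps_1-\eps_2$, and its highest root is $\theta'=\eps_1+\eps_2$. The roots $\theta,\theta',\alpha_1$ are pairwise orthogonal, and each contains $\alpha_1$ with coefficient $1$. They form an admissible set $A'$ with $d_{A'}(\pi_1)=3$.
\end{proof}

\section{Rs-continuity of the listed modules}\label{Scont}

The last step is the following proposition.

\begin{prop}\label{Pcont}
Every module in table (\ref{Elist}) is rs-continuous.
\end{prop}

Its proof occupies the three subsections below. Dual modules need no separate treatment, as they differ by an automorphism of $G$. Note also that $V$ is rs-continuous whenever all ranks are at most $2$, because $\XX$ is closed.

\subsection{Matrices and quadrics}

The groups $SL_n$ and $Sp_{2n}$ are transitive on the non-zero vectors of their natural modules, so there $X=V$. This includes the (half-)spin modules for $n\le6$. It follows that, for the tensor products and symmetric squares in (\ref{Elist}), $X$ consists of all matrices, respectively all symmetric matrices, of rank at most one. For $\Lambda^2\FF^n$ it consists of the skew-symmetric matrices of rank at most two. By the usual normal forms, $\rk$ is the matrix rank in the first two cases and half of it in the third. Hence it is lower semi-continuous.

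For $(Spin_n,\FF^n)$, $(Spin_7,\FF^8)$, $(G_2,\FF^7)$ and the half-spin modules of $Spin_8$, the variety $\XX$ has dimension $\dim V-2$ and is the smooth quadric defined by the invariant quadratic form. Every vector is a sum of two isotropic ones, so all ranks are at most $2$.

\subsection{The modules $\FF^{16}$ and $\FF^{27}$}\label{SS27}

Let $(G,V)$ be $(Spin_{10},\FF^{16})$ or $(E_6,\FF^{27})$. All weights of $V$ are extreme. Let $L\supset T$ be the Levi subgroup of $G_{[v^\lambda]}$, and let $\mathfrak u$ be the span of the $e_{-\alpha}$ with $(\lambda,\alpha)>0$. We use the branching rules $16=1+10+5$ for $SL_5\subset Spin_{10}$ and $27=1+16+10$ for $Spin_{10}\subset E_6$. They say that the connected centre of $L$ has three eigenspaces,
$$
V=V_0\oplus V_1\oplus V_2,\qquad V_0=\FF v^\lambda,\quad V_1=\mathfrak uV_0,\quad V_2=\mathfrak uV_1,\quad \mathfrak uV_2=0,
$$
and that $V_2$ is a five-dimensional simple module of $SL_5$, respectively the vector module of $Spin_{10}$. The weight vectors of $V_2$ and their $L$-translates lie in $X$. So $X$ contains all of $V_2$ in the first case, and all isotropic vectors of $V_2$ in the second.

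Since $\xi\mapsto\xi v^\lambda$ is a linear isomorphism $\mathfrak u\to V_1$, the map
\begin{equation}\label{Echart}
(\xi,w)\longmapsto\exp(\xi)[v^\lambda+w]=[v^\lambda+\xi v^\lambda+(w+\tfrac12\xi^2v^\lambda)]
\end{equation}
is an isomorphism of $\mathfrak u\times V_2$ onto $\PP(V)\setminus\PP(V_1\oplus V_2)$. This open set meets every $G$-orbit, because $V$ is irreducible. Hence every orbit contains a point $[v^\lambda+w]$ with $w\in V_2$.

For $Spin_{10}$ we conclude that all ranks are at most $2$. The spin module of $Spin_9$ is the restriction of this module. The closed orbits of both groups have dimension $10$, so they coincide, and $Spin_9$ is settled too.

For $E_6$, the vector $v^\lambda+w$ has rank at most $2$ if $w$ is isotropic, and at most $3$ otherwise. The points $[v^\lambda+w]$ with $w$ non-isotropic form one $L$-orbit, since $Spin_{10}$ is transitive on non-isotropic lines and the centre of $L$ rescales $w$ relative to $v^\lambda$. By (\ref{Echart}), the $G$-orbit $\mathcal O$ through them contains a non-empty open set, so it is open. The set $\{\rk\le2\}$ is $G$-stable and contains the complement of $\mathcal O$. It thus equals $\PP(V)\setminus\mathcal O$ or $\PP(V)$, and is closed in either case. As all ranks are at most $3$, the module $\FF^{27}$ is rs-continuous.

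\subsection{Hyperplane sections}

Three modules remain. Each is a hyperplane $H$ in a module $V$ which we know to be rs-continuous for a larger group:
\begin{equation}\label{Ehyp}
\mathfrak{sl}_n\subset\FF^n\otimes(\FF^n)^*,\qquad
\Lambda^2_0\FF^{2n}\subset\Lambda^2\FF^{2n},\qquad
\FF^{26}\subset\FF^{27}.
\end{equation}
The larger groups are $SL_n\times SL_n$, $SL_{2n}$ and $E_6$. From now on $X$ and $\XX$ refer to them.

In each case the closed orbit of the smaller group is $\XX\cap\PP(H)$. In the first two cases this is the usual description by traceless matrices of rank one and by isotropic planes. In the third, $\dim\XX=16$, so every irreducible component of $\XX\cap\PP(H)$ has dimension $15$. Being closed and $F_4$-stable, such a component contains $\XX(F_4,\FF^{26})$, which also has dimension $15$; so the two are equal.

It therefore suffices to show that the rank function of $X\cap H$ is the restriction of the rank function of $X$, since a restriction of a lower semi-continuous function is lower semi-continuous. This follows from the next two lemmas, which concern the condition
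\begin{itemize}
\item[(Q)] for all $y,z\in X$ there is a linear map $\varphi:\Mat_2(\FF)\to V$ which takes the matrix units $E_{11},E_{22}$ to $y,z$ and takes all matrices of rank one into $X$.
\end{itemize}

\begin{lemma}\label{LQ}
Condition (Q) holds for the three ambient modules in (\ref{Ehyp}).
\end{lemma}

\begin{lemma}\label{Lhyp}
Assume (Q), and let $H\subset V$ be any hyperplane. If $v\in H$ is a sum of $r$ elements of $X$, then it is a sum of $r$ elements of $X\cap H$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LQ}]
For $y=a_1\otimes b_1$ and $z=a_2\otimes b_2$, put $\varphi(E_{ij})=a_i\otimes b_j$. For the exterior square, replace $\otimes$ by $\wedge$.

Now let $V=\FF^{27}$. If the span of $y,z$ lies in $X$, put $\varphi(M)=M_{11}y+M_{22}z$. Otherwise, by (F1)--(F3), we may assume that $y\in V_0$ and that $z$ is a weight vector in $V_1$ or $V_2$, in the notation of Subsection~\ref{SS27}. If $z\in V_1$, its weight is $\lambda-\alpha$ with $\pair\lambda\alpha=1$. Then $y,z$ span the natural module of the subgroup $SL_2$ attached to $\alpha$, and this span lies in $X$. So $z\in V_2=\mathfrak u^2V_0$, and its weight is $\lambda-\alpha-\beta$ for roots with $\pair\lambda\alpha=\pair\lambda\beta=1$. By (F5) we also have $\pair{\lambda-\alpha}\beta=1$, so $(\alpha,\beta)=0$. Since $E_6$ is simply laced, the subgroups $SL_2$ attached to $\alpha$ and $\beta$ commute. Under their product, $y$ generates a copy of $\FF^2\otimes\FF^2$ with highest vector $y$ and lowest vector $z$. The non-zero decomposable tensors form the orbit of $y$, so the inclusion of this copy is the required map $\varphi$.
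\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lhyp}]
Let $H=\ker\ell$ and $v=x_1+\dots+x_r$ with $x_i\in X$. We use induction on $r$. The numbers $\ell(x_i)$ add up to zero. If they are all equal, they all vanish, as the characteristic is $0$, and there is nothing to prove. So assume that $\ell(x_1)\ne\ell(x_2)$.

Take $\varphi$ as in (Q) for the pair $x_1,x_2$, and write $\ell(\varphi(M))=\tr(CM)$ with $C\in\Mat_2(\FF)$. The diagonal entries of $C$ are $\ell(x_1)$ and $\ell(x_2)$, so $C$ is not scalar, and $\FF^2$ has a basis of the form $u,Cu$. Let $P$ be the projection onto $\FF u$ along $\FF Cu$. Computing in this basis gives $\tr(CP)=0$. Both $P$ and $I-P$ have rank one. Hence $\varphi(P)\in X\cap H$, and
$$
v-\varphi(P)=\varphi(I-P)+x_3+\dots+x_r
$$
is an element of $H$ which is a sum of $r-1$ elements of $X$. The induction hypothesis applies to it.
\end{proof}

This finishes the proof of Proposition~\ref{Pcont}, and with it the proof of Theorem~\ref{Tmain}.

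\end{document}
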